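\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\bvr}{\bar\varrho}
\newcommand{\bp}{\bar p}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\bvu}{\bar{\mathbf{u}}}
\newcommand{\bvw}{\bar{\mathbf{w}}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\hz}{\hat{\mathbf{z}}}
\newcommand{\hf}{\hat{\mathbf{f}}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vB}{\mathbf{B}}
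\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vphi}{\boldsymbol{\phi}}
\newcommand{\Nu}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\Dt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\iO}{\int_{\T^d}}
\newcommand{\iTO}{\int_0^\tau\!\!\int_{\T^d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{A short proof of existence and weak--strong uniqueness\\ for the generalised Aw--Rascle model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudhuri, Gwiazda and Zatorska proved that the multi-dimensional Aw--Rascle system on the torus has a global measure-valued solution for all data of finite energy, and that such solutions satisfy weak--strong uniqueness. We give short, self-contained proofs of both theorems. The solution is obtained from one system of ordinary differential equations by one limit passage. Neither parabolic theory nor the theory of Young measures is needed. The uniqueness proof rests on a relative energy inequality with three remainder terms, all of them quadratic.
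\end{abstract}

\section{Introduction}

The first continuum models of road traffic \cite{LW,R} consist of a conservation law for the density of vehicles. Early attempts to add a momentum equation were criticised by Daganzo \cite{Dag}. Aw and Rascle \cite{AR} responded with a model in which every driver carries a preferred velocity, which differs from the actual velocity by a density-dependent offset. In several dimensions the offset can be taken to be a gradient. This gives the generalised, or dissipative, Aw--Rascle system
\begin{equation}\label{AR}
\pt\vr+\Div(\vr\vu)=0,\qquad \pt(\vr\vw)+\Div(\vr\vw\otimes\vu)=0
\end{equation}
for the density $\vr$ and the preferred velocity $\vw$, where
\begin{equation}\label{offset}
\vu=\vw-\nabla p(\vr),\qquad p(\vr)=\vr^\gamma,\qquad \gamma\geq1 .
\end{equation}
We consider it on the torus $\T^d$. The cases of interest are $d=2,3$, but the dimension plays no role below.

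Chaudhuri, Gwiazda and Zatorska \cite{CGZ} introduced measure-valued solutions of \eqref{AR}, proved their global existence, and showed that they agree with a strong solution whenever there is one. Weak solutions were later shown to be non-unique \cite{CFZ}. These results and the local theory of regular solutions are surveyed in \cite{Z}.

To our knowledge, the proofs in \cite{CGZ} are the only ones available. The construction there has four approximation parameters, which are removed one after another. It uses classical solvability of quasilinear parabolic equations, a fixed point argument, compensated compactness, and Young measures with concentration defects. The purpose of this paper is to prove the same two theorems by elementary means. Three observations make this possible.

First, the energy balance follows from testing \eqref{AR} with $p(\vr)-\frac12|\vw|^2$ and $\vw$. If these are the unknowns of a Galerkin scheme, the scheme inherits the balance, and its density is non-negative by construction. No artificial viscosity is required, and the data need not be made smooth or positive. Such entropy variables go back to Godunov \cite{God}. Their use in Galerkin methods is due to Hughes, Franca and Mallet \cite{HFM}; for degenerate parabolic problems see Alt and Luckhaus \cite{AL} and J\"ungel \cite{J}. We make the change of variables globally invertible by a small quadratic penalty, as Alldredge, Frank and Hauck \cite{AFH} do for kinetic moment closures.

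Second, the momentum flux and the rate of change of the energy are quadratic forms in $\sqrt\vr\,\vw$ and $\sqrt\vr\,\nabla p(\vr)$, and the energy balance controls the squares of both. Oscillations can therefore be put into the defect measures, and the parametrised measure can be a Dirac mass. This is how dissipative solutions of the Euler and Navier--Stokes systems are obtained in \cite{BFH,AFN}. A remark in \cite{CGZ} points to the non-convexity of the flux as the obstacle to doing so for \eqref{AR}. We shall see that the definition of solution requires only a bound on the defect, which follows from Young's inequality.

Third, the relative energy of \cite{CGZ} is best differentiated using the equation for the offset potential $p(\bvr)$ of the strong solution. The terms that involve only the densities then add up to a multiple of the relative energy density, and no coercivity estimate is needed. This cancellation is familiar from gas dynamics, see for instance Lattanzio and Tzavaras \cite{LT}. The relative energy method itself is due to Dafermos \cite{Daf}, and was applied to measure-valued solutions of fluid equations in \cite{BDS,FGSW}.

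\section{Definition of solution and main results}

We use the convention $(\mathbf a\otimes\mathbf b):\nabla\vphi=\mathbf a\cdot(\mathbf b\cdot\nabla)\vphi$, and $\|\cdot\|$ denotes the norm of $L^2(\T^d)$. We set
\[
E(s)=\frac{s^{\gamma+1}}{\gamma+1},\qquad Q(s)=\frac{\gamma}{k}\,s^{k},\qquad k=\gamma+\frac12 ,
\]
so that $E'=p$ and $Q'(s)=\sqrt s\,p'(s)$. The initial data satisfy
\begin{equation}\label{data}
\vr_0\geq0,\qquad \vz_0:=\sqrt{\vr_0}\,\vw_0,\qquad E_0:=\iO\Big(\frac12|\vz_0|^2+E(\vr_0)\Big)\dx<\infty .
\end{equation}

\subsection{Motivation: a-priori estimates}

Let $(\vr,\vw)$ be a smooth solution, and put $\vz=\sqrt\vr\,\vw$ and $\vf=\nabla Q(\vr)$. Then $\sqrt\vr\,\vu=\vz-\vf$, and \eqref{AR} reads
\[
\pt\vr+\Div\big(\sqrt\vr\,(\vz-\vf)\big)=0,\qquad
\pt(\sqrt\vr\,\vz)+\Div\big(\vz\otimes(\vz-\vf)\big)=0 .
\]
Testing the first equation with $p(\vr)-\frac12|\vw|^2$ and the second with $\vw$ gives
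\begin{equation}\label{formal}
\Dt\iO\Big(\frac12|\vz|^2+E(\vr)\Big)\dx+\|\vf\|^2=\iO\vz\cdot\vf\dx .
\end{equation}
This bounds $\vr$ in $L^\infty_tL^{\gamma+1}_x$, $\vz$ in $L^\infty_tL^2_x$, and $\vf$ in $L^2_{t,x}$. The momentum flux is then merely integrable, which is the reason for the defect measures below.

\subsection{Definition of the measure-valued solution}

The phase space is $\mathcal F=[0,\infty)\times\R^d\times\R^d$. Its points $(s,\vZ,\vF)$ stand for the values of $(\vr,\vz,\vf)$. Given a weakly-$*$ measurable family $\Nu=\{\Nu_{t,x}\}$ of probability measures on $\mathcal F$, we write $\av{b}$ for the function $(t,x)\mapsto\int_{\mathcal F}b\,{\rm d}\Nu_{t,x}$. For a measure $r$ on $[0,T]\times\T^d$, we write $\langle r;\varphi\rangle_\tau$ for the integral of $\varphi$ against $r$ over $[0,\tau]\times\T^d$.

\begin{df}[\cite{CGZ}]\label{def}
Let $\Nu$ be such a family on $(0,T)\times\T^d$, and let $0\le\cD\in L^\infty(0,T)$. The pair $(\Nu,\cD)$ is a \emph{measure-valued solution} of \eqref{AR} with data \eqref{data} if the following conditions hold.
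\begin{enumerate}
\item[(i)] With $\vr=\av s$, and for all $0<\alpha<\gamma+1$,
\begin{align*}
&\vr^\alpha=\av{s^\alpha}\in C_{\rm weak}\big(0,T;L^{(\gamma+1)/\alpha}(\T^d)\big),\\
&\av\vZ\in L^\infty(0,T;L^2(\T^d)),\qquad \sqrt\vr\av\vZ=\av{\sqrt s\,\vZ},\\
&Q(\vr)=\av{Q(s)}\in L^2(0,T;W^{1,2}(\T^d)),\qquad \nabla Q(\vr)=\av\vF .
\end{align*}
\item[(ii)] For a.e.\ $\tau\in(0,T)$ and all $\psi\in C^1([0,T]\times\T^d)$,
\begin{equation}\label{cont}
\iO(\vr\psi)(\tau)\dx-\iO\vr_0\psi(0)\dx
=\iTO\big(\vr\,\pt\psi+\sqrt\vr\av{\vZ-\vF}\cdot\nabla\psi\big)\dx\dt .
\end{equation}
\item[(iii)] There are $r^M\in\cM([0,T]\times\T^d;\R^{d\times d})$ and $\xi\in L^1(0,T)$ such that, for a.e.\ $\tau$, all $\vphi\in C^1([0,T]\times\T^d;\R^d)$ and all $\epsilon>0$,
\begin{multline}\label{mom}
\iO\big(\sqrt\vr\av\vZ\cdot\vphi\big)(\tau)\dx-\iO\sqrt{\vr_0}\,\vz_0\cdot\vphi(0)\dx\\
=\iTO\big(\sqrt\vr\av\vZ\cdot\pt\vphi+\av{\vZ\otimes(\vZ-\vF)}:\nabla\vphi\big)\dx\dt+\langle r^M;\nabla\vphi\rangle_\tau ,
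\end{multline}
\begin{equation}\label{momdef}
|\langle r^M;\nabla\vphi\rangle_\tau|\le\Big(1+\frac1{4\epsilon}\Big)\int_0^\tau\xi\,\cD\,\|\vphi(t)\|_{C^1(\T^d)}\dt+\epsilon\,\|\vphi\|_{C^1([0,\tau]\times\T^d)}\cD(\tau).
\end{equation}
\item[(iv)] There are $\cR\in\cM([0,T]\times\T^d)$ and a constant $C_{\cR}$ such that, for a.e.\ $\tau$ and all $\epsilon>0$,
\begin{multline}\label{en}
\iO\av{\tfrac12|\vZ|^2+E(s)}(\tau)\dx+\iTO\av{|\vF|^2}\dx\dt+\cD(\tau)\\
\le E_0+\iTO\av{\vZ\cdot\vF}\dx\dt+\cR\big((0,\tau)\times\T^d\big),
\end{multline}
\begin{equation}\label{endef}
\big|\cR\big((0,\tau)\times\T^d\big)\big|\le C_{\cR}\Big(1+\frac1{4\epsilon}\Big)\int_0^\tau\cD\dt+\epsilon\,\cD(\tau).
\end{equation}
\end{enumerate}
For these formulas to make sense, $\av{|\vZ|^2+|\vF|^2}$ is understood to be integrable on $(0,\tau)\times\T^d$ for every $\tau<T$.
\end{df}

\begin{rmk}
The variable $\vZ$ is written $\sqrt s\,\mathbf v$ in \cite{CGZ}. The momentum equation displayed in the definition there has a misplaced factor $\sqrt\vr$. Equation \eqref{mom} is the form that is derived in \cite[Section 4.3]{CGZ}.
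\end{rmk}

\subsection{The main results}

\begin{thm}\label{T1}
Let $\gamma\ge1$ and $T>0$, and let the data satisfy \eqref{data}. Then \eqref{AR} has a measure-valued solution in the sense of Definition~\ref{def}. It can be chosen with $\xi\equiv C_{\cR}=2$ and
\[
\Nu_{t,x}=\delta_{(\vr,\,\sqrt\vr\,\vw,\,\nabla Q(\vr))(t,x)},\qquad \vr\in C([0,T];L^{\gamma+1}(\T^d)).
\]
\end{thm}

\begin{thm}\label{T2}
Let $(\bvr,\bvw)\in C^1([0,T];C^2(\T^d;\R^{1+d}))$ solve \eqref{AR}, \eqref{offset}, with $\bvr>0$. Let $(\Nu,\cD)$ be any measure-valued solution with data $(\vr_0,\vw_0)=(\bvr,\bvw)(0)$. Then $\cD=0$ and
\[
\Nu_{t,x}=\delta_{(\bvr,\,\sqrt{\bvr}\,\bvw,\,\nabla Q(\bvr))(t,x)}\quad\text{for a.e. }(t,x)\in(0,T)\times\T^d .
\]
\end{thm}

\begin{rmk}
These are the two main theorems of \cite{CGZ}, except for the last sentence of Theorem~\ref{T1}, which is additional. That sentence does not assert that $(\vr,\vw)$ is a weak solution, since the defects may be non-zero.
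\end{rmk}

The approximate problem is solved in Section~\ref{S3}, and Theorem~\ref{T1} is proved in Section~\ref{S4}. Section~\ref{S5}, which is independent of these two, contains the proof of Theorem~\ref{T2}.

\section{Existence of solutions: the approximation scheme}\label{S3}

Let $X_n$, $n\ge1$, be the space of real trigonometric polynomials of degree at most $n$. We equip $Y_n=X_n\times X_n^d$ with the $L^2$ scalar product $(\cdot,\cdot)$, and denote by $P_n$ the Fourier projection of integrable functions onto $Y_n$. To each $V=(a,\vw)\in Y_n$ we associate
\begin{equation}\label{vars}
q=a+\tfrac12|\vw|^2,\qquad \vr=q_+^{1/\gamma},\qquad \vz=\sqrt\vr\,\vw,\qquad \vf=\sqrt\vr\,\nabla q,\qquad
U=P_n(\vr,\vr\vw)+\tfrac1nV,
\end{equation}
where $q_+=\max\{q,0\}$. Since $Q(\vr)=\frac\gamma k\,q_+^{1+1/(2\gamma)}$ is a $C^1$ function of $q$, we have $\vf=\nabla Q(\vr)$ in the classical sense.

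We look for a curve $V_n=(a_n,\vw_n)$ in $Y_n$ whose associated quantities \eqref{vars} satisfy
\begin{equation}\label{gal}
\begin{split}
\Dt\big(U_n,(\psi,\vphi)\big)&=\iO\Big(\sqrt{\vr_n}\,(\vz_n-\vf_n)\cdot\nabla\psi+\vz_n\otimes(\vz_n-\vf_n):\nabla\vphi\Big)\dx,\\
U_n(0)&=P_n(\vr_0,\sqrt{\vr_0}\,\vz_0),
\end{split}
\end{equation}
for all $(\psi,\vphi)\in Y_n$. The approximate energy is
\[
H_n=\iO\Big(\frac12|\vz_n|^2+E(\vr_n)\Big)\dx+\frac1{2n}\|V_n\|^2 .
\]

\begin{lemma}\label{L:gal}
Problem \eqref{gal} has a solution $V_n\in C([0,T];Y_n)$ with $U_n\in C^1([0,T];Y_n)$. For all $\tau\in[0,T]$ it satisfies
\begin{align}
H_n(\tau)+\int_0^\tau\|\vf_n\|^2\dt&\le E_0+\iTO\vz_n\cdot\vf_n\dx\dt,\label{en_n}\\
H_n(\tau)+\frac12\int_0^\tau\|\vf_n\|^2\dt&\le e^TE_0 .\label{bounds}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: local solvability.} The function
\[
E^*(q)=\sup_{s\ge0}\big(sq-E(s)\big)=\frac{\gamma}{\gamma+1}\,q_+^{1+1/\gamma}
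\]
is convex, non-decreasing and $C^1$. The supremum is attained at $s=q_+^{1/\gamma}=(E^*)'(q)$. Hence
\[
\Phi(V)=\iO E^*\big(a+\tfrac12|\vw|^2\big)\dx+\frac1{2n}\|V\|^2
\]
is a $C^1$, strictly convex and superlinear function on $Y_n$, and its gradient is $D\Phi(V)=U$.

For every such function on a Euclidean space, $D\Phi$ is a homeomorphism of the space onto itself, and the Legendre transform $\Phi^*(U)=\sup_V\big((U,V)-\Phi(V)\big)$ is $C^1$ with $D\Phi^*=(D\Phi)^{-1}$; see \cite[Theorems 26.5 and 26.6]{Roc}. The right-hand side of \eqref{gal} is continuous in $V_n=D\Phi^*(U_n)$. Thus \eqref{gal} is an ordinary differential equation for $U_n$ with a continuous vector field on $Y_n$, and Peano's theorem gives a maximal solution.

\textbf{Step 2: the energy.} We have $\vr_na_n+\vr_n|\vw_n|^2=\vr_nq_n+\frac12|\vz_n|^2$ and $\vr_nq_n-E^*(q_n)=E(\vr_n)$. Therefore
\[
\Phi^*(U_n)=(U_n,V_n)-\Phi(V_n)=H_n .
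\]
In particular $H_n$ is $C^1$, and $H_n'=(U_n',V_n)$. Taking $(\psi,\vphi)=V_n(t)$ in \eqref{gal}, we obtain the analogue of \eqref{formal}:
\begin{equation}\label{dH}
H_n'=\iO\sqrt{\vr_n}\,(\vz_n-\vf_n)\cdot\nabla\big(a_n+\tfrac12|\vw_n|^2\big)\dx=\iO(\vz_n-\vf_n)\cdot\vf_n\dx .
\end{equation}
Next, every $V=(a,\vw)\in Y_n$ satisfies
\begin{equation}\label{FY}
\vr_0a+\sqrt{\vr_0}\,\vz_0\cdot\vw\le\vr_0q+\tfrac12|\vz_0|^2\le E^*(q)+E(\vr_0)+\tfrac12|\vz_0|^2 .
\end{equation}
Integration gives $(U_n(0),V)-\Phi(V)\le E_0$, and so $H_n(0)\le E_0$. Together with \eqref{dH}, this proves \eqref{en_n} on the interval of existence.

\textbf{Step 3: global solvability.} By \eqref{dH} we have $H_n'+\frac12\|\vf_n\|^2\le\frac12\|\vz_n\|^2\le H_n$, and Gr\"onwall's lemma gives \eqref{bounds}. For fixed $n$ this bounds $V_n$, and hence $U_n=D\Phi(V_n)$. The solution therefore extends to $[0,T]$.
\end{proof}

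\section{Passage to the limit}\label{S4}

From now on we pass to subsequences without relabelling, and $C$ does not depend on $n$. Estimate \eqref{bounds} gives
\begin{equation}\label{unif}
\sup_{[0,T]}\big(\|\vr_n\|_{L^{\gamma+1}(\T^d)}+\|\vz_n\|\big)+\int_0^T\|\vf_n\|^2\dt\le C,\qquad
\sup_{[0,T]}\Big\|\frac{V_n}n\Big\|\le\frac C{\sqrt n}.
\end{equation}
We shall use twice the elementary inequalities
\begin{equation}\label{elem}
|b-c|^k\le\max\{b,c\}^{k-1}|b-c|\le|b^k-c^k|,\qquad b,c\ge0,
\end{equation}
together with the translation estimate $\|v(\cdot-y)-v\|\le|y|\,\|\nabla v\|$ for $v\in W^{1,2}(\T^d)$.

\subsection{Strong convergence of the density}

\begin{lemma}\label{L:strong}
There is a non-negative $\vr\in C_{\rm weak}([0,T];L^{\gamma+1}(\T^d))$ such that $\vr_n(t)\rightharpoonup\vr(t)$ in $L^{\gamma+1}(\T^d)$ for every $t$, and $\vr_n\to\vr$ strongly in $L^{2k}((0,T)\times\T^d)$.
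\end{lemma}

\begin{proof}
Fix a trigonometric polynomial $\psi$. By \eqref{gal} and \eqref{unif}, for large $n$ the functions $t\mapsto\iO(\vr_n+a_n/n)\psi\dx$ are bounded in $W^{1,2}(0,T)$, and the contribution of $a_n/n$ tends to zero uniformly. By the Arzel\`a--Ascoli theorem and a diagonal argument, every Fourier coefficient of $\vr_n$ converges uniformly on $[0,T]$. In view of the $L^{\gamma+1}$ bound, this gives the weak convergence and the weak continuity of the limit.

Let $G_N$ be the Fej\'er kernel on $\T^d$. For fixed $N$, the functions $G_N*\vr_n$ converge uniformly on $[0,T]\times\T^d$, since they involve finitely many Fourier coefficients. Jensen's inequality, \eqref{elem} and $\gamma\nabla\vr_n^k=k\vf_n$ give
\begin{align*}
\int_0^T\!\!\iO|\vr_n-G_N*\vr_n|^{2k}\dx\dt
&\le\int_0^T\!\!\iO G_N(y)\,\|\vr_n^k-\vr_n^k(\cdot-y)\|^2\dy\dt\\
&\le C\iO G_N(y)\,|y|^2\dy ,
\end{align*}
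where $|y|$ is the distance to the origin of the torus. The last integral does not depend on $n$ and tends to zero as $N\to\infty$. Hence $\vr_n$ is a Cauchy sequence in $L^{2k}$.
\end{proof}

Since $2k\ge\gamma+1$, we have the following strong convergences on $(0,T)\times\T^d$:
\begin{equation}\label{strong}
\sqrt{\vr_n}\to\sqrt\vr\ \text{ in }L^2,\qquad Q(\vr_n)\to Q(\vr)\ \text{ in }L^2,\qquad E(\vr_n)\to E(\vr)\ \text{ in }L^1 .
\end{equation}
It follows that $Q(\vr)\in L^2(0,T;W^{1,2}(\T^d))$ and $\vf_n\rightharpoonup\vf:=\nabla Q(\vr)$ in $L^2$. We may also assume that $\vz_n\rightharpoonup\tilde\vz$ weakly-$*$ in $L^\infty(0,T;L^2(\T^d))$. We define
\[
\vz=\mathbf 1_{\{\vr>0\}}\,\tilde\vz,\qquad \Nu_{t,x}=\delta_{(\vr,\vz,\vf)(t,x)} .
\]
The cut-off serves only to ensure that $\vz=\sqrt\vr\,\vw$ for a measurable field $\vw$. By \eqref{strong},
\begin{equation}\label{lin}
\sqrt{\vr_n}\,\vz_n\rightharpoonup\sqrt\vr\,\vz,\qquad\sqrt{\vr_n}\,\vf_n\rightharpoonup\sqrt\vr\,\vf\qquad\text{weakly in }L^1((0,T)\times\T^d).
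\end{equation}

\subsection{The continuity equation and continuity in time}

Let $\mathcal T$ be the union of the spaces $C^1([0,T];X_m)$, $m\ge1$. It is dense in $C^1([0,T]\times\T^d)$, as one sees by taking Fej\'er means in $x$. For $\psi\in\mathcal T$ and large $n$, the scheme \eqref{gal} and the product rule give
\begin{multline*}
\iO\Big(\vr_n+\frac{a_n}n\Big)(\tau)\,\psi(\tau)\dx-\iO\vr_0\psi(0)\dx\\
=\iTO\Big(\Big(\vr_n+\frac{a_n}n\Big)\pt\psi+\sqrt{\vr_n}\,(\vz_n-\vf_n)\cdot\nabla\psi\Big)\dx\dt .
\end{multline*}
Lemma~\ref{L:strong}, \eqref{unif} and \eqref{lin} allow us to pass to the limit. By density, \eqref{cont} holds for every $\tau\in[0,T]$ and every $\psi\in C^1([0,T]\times\T^d)$.

Condition (i) asks for time continuity of all the powers $\vr^\alpha$, which does not follow from the weak continuity of $\vr$. We obtain it from the next lemma. The lemma is a weak form of the chain rule for the internal energy along curves in the Wasserstein space \cite{AGS}, and we give a direct proof.

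\begin{lemma}\label{L:time}
The limit density belongs to $C([0,T];L^{\gamma+1}(\T^d))$.
\end{lemma}

\begin{proof}
Put $\vg=\vz-\vf\in L^2((0,T)\times\T^d)$. Write $v^h=\eta_h*v$, where $\eta_h\ge0$ is a standard mollifier in $x$ supported in $\{|y|\le h\}$. By \eqref{cont}, $\vr^h$ is absolutely continuous in time, with $\pt\vr^h=-\Div(\sqrt\vr\,\vg)^h$. The Cauchy--Schwarz inequality gives $|(\sqrt\vr\,\vg)^h|^2\le\vr^h\,(|\vg|^2)^h$. Therefore
\begin{equation}\label{dE}
\Big|\Dt\iO E(\vr^h)\dx\Big|=\Big|\iO\nabla p(\vr^h)\cdot(\sqrt\vr\,\vg)^h\dx\Big|\le\|\nabla Q(\vr^h)\|\,\|\vg\| .
\end{equation}
To bound $\nabla Q(\vr^h)$, fix $(t,x)$ and define $c\ge0$ by $c^k=(\vr^k)^h(x)$. Jensen's inequality gives $\vr^h(x)\le c$. Using $\int\nabla\eta_h\dy=0$ and \eqref{elem}, we find
\begin{align*}
|\nabla Q(\vr^h)(x)|&\le\gamma\,c^{k-1}\int|\nabla\eta_h(y)|\,|\vr(x-y)-c|\dy\\
&\le\gamma\int|\nabla\eta_h(y)|\,\big|\vr^k(x-y)-(\vr^k)^h(x)\big|\dy .
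\end{align*}
For $|y|\le h$ we have $\|\vr^k(\cdot-y)-(\vr^k)^h\|\le2h\|\nabla\vr^k\|$, while $\|\nabla\eta_h\|_{L^1}\le C/h$. By Minkowski's inequality, $\|\nabla Q(\vr^h)\|\le C\|\vf\|$ uniformly in $h$. Integrating \eqref{dE} and letting $h\to0$, we get
\[
\Big|\iO E(\vr(t_2))\dx-\iO E(\vr(t_1))\dx\Big|\le C\int_{t_1}^{t_2}\|\vf\|\,\|\vg\|\dt\qquad\text{for all }0\le t_1<t_2\le T.
\]
Thus $\vr$ is a weakly continuous curve with continuous norm in the uniformly convex space $L^{\gamma+1}(\T^d)$. Such a curve is strongly continuous.
\end{proof}

Consequently $\vr^\alpha\in C([0,T];L^{(\gamma+1)/\alpha}(\T^d))$ for $0<\alpha<\gamma+1$. The identities in (i) are automatic for a Dirac mass, so conditions (i) and (ii) are verified.

\subsection{The defect measures: Proof of Theorem \ref{T1}}

\textbf{Step 1: splitting of quadratic terms.} Put $\hz_n=\vz_n-\vz$ and $\hf_n=\vf_n-\vf$. The weak limit of $(\hz_n,\hf_n)$ vanishes on $\{\vr>0\}$. Both $\vz$ and $\vf=\nabla Q(\vr)$ vanish a.e.\ on $\{\vr=0\}$. So the product of any component of $(\hz_n,\hf_n)$ with any component of $(\vz,\vf)$ tends to zero weakly in $L^1$. Hence, for every quadratic form $\beta$ on $\R^{2d}$,
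\begin{equation}\label{quad}
\beta(\vz_n,\vf_n)-\beta(\vz,\vf)-\beta(\hz_n,\hf_n)\rightharpoonup0\qquad\text{weakly in }L^1((0,T)\times\T^d).
\end{equation}

\textbf{Step 2: the defects.} By \eqref{unif}, weak-$*$ compactness and Helly's selection theorem, we may assume that
\begin{align*}
&\|\hz_n\|^2\rightharpoonup\cD_1\ \text{ weakly-$*$ in }L^\infty(0,T),\qquad
\int_0^\tau\|\hf_n\|^2\dt\to\cD_2(\tau)\ \text{ for every }\tau,\\
&\hz_n\otimes(\hz_n-\hf_n)\rightharpoonup r^M,\qquad\hz_n\cdot\hf_n\rightharpoonup\cR\quad\text{ weakly-$*$ in }\cM([0,T]\times\T^d).
\end{align*}
The last two sequences are bounded in $L^2(0,T;L^1(\T^d))$, so their mass in any time strip of width $h$ is at most $C\sqrt h$. Thus $r^M$ and $\cR$ do not charge time slices, and the convergence holds on $[0,\tau]\times\T^d$ for every $\tau$. We set
\[
\cD=\tfrac12\cD_1+\cD_2 ,
\]
a non-negative bounded function. Young's inequality gives
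\[
|\hz_n\otimes(\hz_n-\hf_n)|\le\Big(1+\frac1{4\epsilon}\Big)|\hz_n|^2+\epsilon|\hf_n|^2,\qquad
|\hz_n\cdot\hf_n|\le\frac1{4\epsilon}|\hz_n|^2+\epsilon|\hf_n|^2 .
\]
We multiply the first inequality by $|\nabla\vphi|$, integrate both over $(0,\tau)\times\T^d$, and let $n\to\infty$. Since $\cD_1\le2\cD$ and $\cD_2\le\cD$, this proves \eqref{momdef} and \eqref{endef} with $\xi\equiv C_{\cR}=2$.

\textbf{Step 3: the momentum equation.} For $\vphi\in\mathcal T^d$ and large $n$, the scheme \eqref{gal} gives
\begin{multline*}
\iO\Big(\sqrt{\vr_n}\,\vz_n+\frac{\vw_n}n\Big)(\tau)\cdot\vphi(\tau)\dx-\iO\sqrt{\vr_0}\,\vz_0\cdot\vphi(0)\dx\\
=\iTO\Big(\Big(\sqrt{\vr_n}\,\vz_n+\frac{\vw_n}n\Big)\cdot\pt\vphi+\vz_n\otimes(\vz_n-\vf_n):\nabla\vphi\Big)\dx\dt .
\end{multline*}
Regard both sides as functions of $\tau$. By \eqref{unif} and \eqref{lin}, the left-hand side converges weakly in $L^1(0,T)$ to that of \eqref{mom}. Using also \eqref{quad} and Step 2, the right-hand side converges pointwise and boundedly to that of \eqref{mom}. So \eqref{mom} holds for a.e.\ $\tau$. We apply this to a countable subset of $\mathcal T^d$ that is dense in $C^1$. Outside one null set of times, \eqref{mom} then holds for all $C^1$ test functions.

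\textbf{Step 4: the energy inequality.} We drop the non-negative term $\frac1{2n}\|V_n\|^2$ from \eqref{en_n}. By \eqref{strong}, \eqref{quad} and Step 2, the remaining terms converge weakly in $L^1(0,T)$ as functions of $\tau$:
\begin{align*}
\iO\Big(\frac12|\vz_n|^2+E(\vr_n)\Big)\dx&\rightharpoonup\iO\Big(\frac12|\vz|^2+E(\vr)\Big)\dx+\frac12\cD_1,\\
\int_0^\tau\|\vf_n\|^2\dt&\rightharpoonup\int_0^\tau\|\vf\|^2\dt+\cD_2(\tau),\\
\iTO\vz_n\cdot\vf_n\dx\dt&\rightharpoonup\iTO\vz\cdot\vf\dx\dt+\cR\big((0,\tau)\times\T^d\big).
\end{align*}
Weak limits preserve inequalities, so \eqref{en} holds for a.e.\ $\tau$. This proves Theorem~\ref{T1}. \qed

\begin{rmk}
The initial state may also be a parametrised measure $\Nu_0$ of finite energy, as is allowed in \cite{CGZ}. One replaces $(\vr_0,\sqrt{\vr_0}\,\vz_0)$ by the $\Nu_0$-average of $(s,\sqrt s\,\vZ)$, and averages \eqref{FY}. Nothing else changes.
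\end{rmk}

\section{Weak(measure-valued)--strong uniqueness}\label{S5}

In this section $(\Nu,\cD)$ is an arbitrary measure-valued solution. Condition (i) with $\alpha=\frac12$ gives $\av{(\sqrt s-\sqrt\vr)^2}=0$. Hence $s=\vr(t,x)$ holds $\Nu_{t,x}$-almost surely, for a.e.\ $(t,x)$.

Let $(\bvr,\bvw)$ be the strong solution, and put $\bp=p(\bvr)$ and $\bvu=\bvw-\nabla\bp$. The functions $\bp$, $\bvw$ and $\bvu$ are $C^1$, and \eqref{AR} implies
\begin{equation}\label{transp}
\pt\bvw+(\bvu\cdot\nabla)\bvw=0,\qquad\pt\bp+\bvu\cdot\nabla\bp+\gamma\bp\Div\bvu=0 .
\end{equation}
Since $\gamma E(\bvr)=\bvr\bp-E(\bvr)=E^*(\bp)$, we also have
\begin{equation}\label{gibbs}
\gamma\,\pt E(\bvr)=\bvr\,\pt\bp,\qquad\gamma\nabla E(\bvr)=\bvr\,\nabla\bp .
\end{equation}

\subsection{Relative energy inequality}

We introduce the differences
\[
\vA=\vZ-\sqrt\vr\,\bvw,\qquad\vB=\vF-\sqrt\vr\,\nabla\bp,\qquad E(\vr|\bvr)=E(\vr)-E(\bvr)-\bp\,(\vr-\bvr).
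\]
By strict convexity, $E(\vr|\bvr)\ge0$, with equality only if $\vr=\bvr$. The relative energy is
\[
\cE(\tau)=\iO\Big(\av{\tfrac12|\vA|^2}+E(\vr|\bvr)\Big)(\tau)\dx ,
\]
and $\cE(0)$ denotes the same expression formed with the data $(\vr_0,\vz_0)$.

\begin{lemma}\label{L:rel}
For a.e.\ $\tau\in(0,T)$,
\begin{multline}\label{rel}
\cE(\tau)+\cD(\tau)+\iTO\av{|\vB|^2}\dx\dt\le\cE(0)+\cR\big((0,\tau)\times\T^d\big)-\langle r^M;\nabla\bvw\rangle_\tau\\
+\iTO\Big(\av{\vA\cdot\vB}-\av{\vA\otimes(\vA-\vB)}:\nabla\bvw-\gamma E(\vr|\bvr)\Div\bvu\Big)\dx\dt .
\end{multline}
\end{lemma}

\begin{proof}
The integrand of $\cE$ equals
\[
\av{\tfrac12|\vZ|^2+E(s)}-\sqrt\vr\av\vZ\cdot\bvw+\vr\big(\tfrac12|\bvw|^2-\bp\big)+\gamma E(\bvr).
\]
To these four terms we apply, respectively, \eqref{en}, \eqref{mom} with $\vphi=\bvw$, \eqref{cont} with $\psi=\frac12|\bvw|^2-\bp$, and \eqref{gibbs}. This gives
\[
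\cE(\tau)+\cD(\tau)\le\cE(0)+\cR\big((0,\tau)\times\T^d\big)-\langle r^M;\nabla\bvw\rangle_\tau+\iTO\av I\dx\dt ,
\]
where, with $\vY=\vZ-\vF$,
\begin{align*}
I&=\vY\cdot\vF-\sqrt\vr\,\vZ\cdot\pt\bvw-\vZ\cdot(\vY\cdot\nabla)\bvw
+\big(\vr\,\pt+\sqrt\vr\,\vY\cdot\nabla\big)\big(\tfrac12|\bvw|^2-\bp\big)+\bvr\,\pt\bp\\
&=\vY\cdot\vB-\vA\cdot\big(\sqrt\vr\,\pt\bvw+(\vY\cdot\nabla)\bvw\big)-(\vr-\bvr)\,\pt\bp .
\end{align*}
We substitute $\vY=\vA-\vB+\sqrt\vr\,\bvu$ and use the first equation in \eqref{transp}:
\[
I=(\vA-\vB)\cdot\vB-\vA\otimes(\vA-\vB):\nabla\bvw+\big[\sqrt\vr\,\bvu\cdot\vB-(\vr-\bvr)\,\pt\bp\big].
\]

It remains to treat the square bracket. The function $E(\vr)$ is a constant multiple of $Q(\vr)^{(\gamma+1)/k}$, and the exponent lies between $1$ and $2$. By the Sobolev chain rule, $E(\vr)\in W^{1,1}(\T^d)$ for a.e.\ $t$, and $\gamma\nabla E(\vr)=\sqrt\vr\,\nabla Q(\vr)=\sqrt\vr\av\vF$. By the second equation in \eqref{transp} and by \eqref{gibbs}, the $\Nu$-average of the bracket is therefore
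\begin{multline*}
\bvu\cdot\big(\gamma\nabla E(\vr)-\vr\nabla\bp\big)+(\vr-\bvr)\big(\bvu\cdot\nabla\bp+\gamma\bp\Div\bvu\big)\\
=\gamma\,\bvu\cdot\nabla\big(E(\vr)-E(\bvr)\big)+\gamma\,\bp\,(\vr-\bvr)\Div\bvu .
\end{multline*}
After an integration by parts, its integral over $\T^d$ equals $-\gamma\iO E(\vr|\bvr)\Div\bvu\dx$. This proves \eqref{rel}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Here $C$ may depend on the strong solution and on $C_{\cR}$. By Young's inequality, the last integrand in \eqref{rel} is at most
\[
\tfrac12\av{|\vB|^2}+C\Big(\av{\tfrac12|\vA|^2}+E(\vr|\bvr)\Big).
\]
We bound the defects by \eqref{momdef} and \eqref{endef}, choosing $\epsilon$ so that $\epsilon\,(1+\|\bvw\|_{C^1([0,T]\times\T^d)})\le\frac12$. The data coincide, so $\cE(0)=0$. Hence, for a.e.\ $\tau$,
\[
\cE(\tau)+\frac12\cD(\tau)+\frac12\iTO\av{|\vB|^2}\dx\dt\le\Theta(\tau):=C\int_0^\tau\big(\cE+(1+|\xi|)\cD\big)\dt .
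\]
The function $\Theta$ is locally absolutely continuous on $[0,T)$, with $\Theta(0)=0$ and $\Theta'\le2C(1+|\xi|)\Theta$ a.e. By Gr\"onwall's lemma, $\Theta\equiv0$.

Thus $\cD=0$ and $\vr=\bvr$ a.e., and $\vA=\vB=0$ holds $\Nu_{t,x}$-almost surely for a.e.\ $(t,x)$. In other words, $\Nu_{t,x}$ is concentrated at the point $s=\bvr$, $\vZ=\sqrt{\bvr}\,\bvw$, $\vF=\sqrt{\bvr}\,\nabla\bp=\nabla Q(\bvr)$. \qed

\begin{rmk}
Positivity of $\bvr$ was used only to obtain \eqref{transp} and the $C^1$ regularity of $\bp$ and $\bvu$. Theorem~\ref{T2} therefore also holds for strong solutions with vacuum, provided that $\bp\ge0$, $\bvw$ and $\bvu$ are $C^1$ and satisfy \eqref{transp}.
\end{rmk}

\end{document}
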